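\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A direct proof of parabolic CME]{A direct proof of Carleson measure estimates for caloric functions outside parabolic uniformly rectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

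\begin{abstract}
Bortz, Hoffman, Hofmann, Luna Garc\'ia and Nystr\"om proved that bounded caloric functions in the complement of a parabolic uniformly rectifiable set $E\subset\ree$ satisfy a Carleson measure estimate. We give a short, self-contained proof that starts from the $\beta$ numbers of $E$. We glue together the squared distances to the best approximating planes, take a truncation of the length of the gradient as a weight, and integrate by parts. No corona decomposition, approximating domain or half-order time derivative is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carleson measure estimates for bounded solutions are one of the main links between partial differential equations and the geometry of rough sets. Hofmann, Martell and Mayboroda \cite{HMM1} established them for harmonic functions outside a uniformly rectifiable set, and Garnett, Mourgoglou and Tolsa \cite{GMT} proved a converse. For the heat equation, the direct implication is due to Bortz, Hoffman, Hofmann, Luna Garc\'ia and Nystr\"om \cite{BHHLN}. A converse, under mild background hypotheses, was recently obtained by Bortz, Hidalgo-Palencia, Hofmann and Warta \cite{BHHW}. The purpose of this paper is to give an elementary proof of the main result of \cite{BHHLN}, which reads as follows.

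\begin{theorem}[Carleson measure estimate, \cite{BHHLN}]\label{main.thm}
Let $n\ge2$, let $E\subset\ree$ be parabolic uniformly rectifiable, and put $\delta:=\dist(\cdot,E)$. If $u$ is bounded and $(\partial_t-\Delta)u=0$ in $E^c:=\ree\setminus E$, then
\begin{equation}\label{cme.eq}
\iint_{B(z,R)\setminus E}|\nabla u|^2\,\delta\,dX\,dt\le C\,\|u\|_{L^\infty(E^c)}^2\,R^{n+1},\qquad z\in E,\ R>0.
\end{equation}
The constant $C$ depends only on $n$ and the parabolic uniform rectifiability constants of $E$.
\end{theorem}

Distances and balls are parabolic, and $\nabla$ and $\Delta$ act in the space variables. The definitions are in Section \ref{prelim.sect}. The version for open sets is an immediate consequence.

\begin{theorem}[\cite{BHHLN}]\label{open.thm}
Let $n\geq 2$, and let $\Omega\subset\ree$ be open, with $E:=\partial\Omega$ parabolic uniformly rectifiable. Then \eqref{cme.eq} holds for every bounded caloric function $u$ in $\Omega$, with the integral taken over $B(z,R)\cap\Omega$ and with $\|u\|_{L^\infty(\Omega)}$ on the right.
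\end{theorem}

Parabolic uniform rectifiability was introduced by Hofmann, Lewis and Nystr\"om \cite{HLN1,HLN2}, following David and Semmes \cite{DS}. It is a Carleson condition on the $\beta$ numbers, which measure how far $E$ is from planes parallel to the time axis. The proof in \cite{BHHLN}, the only earlier one that we know, goes from this condition to \eqref{cme.eq} in four stages. It starts from the bilateral corona decomposition of $E$ by regular Lip(1/2,1) graphs, which is the main theorem of \cite{Corona}. It then moves each graph off $E$, keeping a half-order time derivative in BMO. Next it applies an estimate of Hofmann and Lewis \cite{HL} in the resulting graph domains. Finally it sums over the stopping time regimes, as in \cite{HMM2}. We use none of these stages. Apart from calculus, our only tool is a Whitney partition of unity.

Here is the idea. Let $L:=\partial_t+\Delta$. Since $(\partial_t-\Delta)(1-u^2)=2|\nabla u|^2$, integration by parts gives \eqref{cme.eq} if there is a weight $w\approx\delta$ with $Lw\ge0$, up to errors of Carleson type. The natural candidate is a smoothed distance to the best approximating planes. But $L$ applied to this function is of size $\beta/\delta$, whereas the hypothesis controls only $\beta^2/\delta$. So we smooth the \emph{squared} distance instead. This gives a function $q$ with $|\nabla q|\lesssim\delta$ and $h:=Lq-1=O(\beta)$. Where $\nabla q\neq0$, the computation behind Kato's inequality shows that
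\[
L|\nabla q|=\dv(h\nu)-h\dv\nu+|\nabla q|\,|\nabla\nu|^2,\qquad \nu=\nabla q/|\nabla q|.
\]
The last term absorbs the middle one, at a cost quadratic in $h$. The first term is a divergence, so it will be paired with $\nabla u$ and also costs only $h^2$. One difficulty remains: $|\nabla q|$ may be much smaller than $\delta$, for instance in a hole of a flat set. We therefore truncate $|\nabla q|$ from below, at a small multiple of a regularized distance. Since $\Delta q=1+O(\beta)$, the term $|\nabla\nu|^2$ pays for the truncation pointwise. This is why no bilateral approximation is needed.

Several ingredients are borrowed. Integration by parts against a weight that is a solution up to Carleson errors is familiar from the work of Kenig and Pipher \cite{KP}. Closest in spirit to our argument is that of Feneuil \cite{F}, who used this method, with no corona decomposition, for degenerate elliptic operators outside uniformly rectifiable sets of codimension greater than one. He works with Tolsa's $\alpha$ numbers and the smooth distances studied in \cite{DEM}, and he points out that his construction is not available in codimension one. The gluing of polynomials is Whitney's \cite[Chapter VI]{St}, and Lemma \ref{planes.lem} is a version of a standard fact from \cite{DS}. The identity above is classical (see \cite{K} for Kato's inequality), and the truncation we use is Huber's function \cite{Hu}. As far as we know, what is new is the weight itself, together with the pointwise inequality in Proposition \ref{weight.prop}.

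Section \ref{prelim.sect} contains the definitions. We construct $q$ and $w$ in Section \ref{approx.sect}, and we prove both theorems in Section \ref{proof.sect}. Section \ref{remarks.sect} collects a few comments.

\section{Preliminaries}\label{prelim.sect}

Points of $\ree=\re\times\rn$ are written $x=(t,X)$, $y=(s,Y)$, and
\[
\dist(x,y):=|X-Y|+|t-s|^{1/2},\qquad B(x,r):=\{y:\dist(x,y)<r\}.
\]
Diameters refer to this metric. The ball $B(x,r)$ has Lebesgue measure $c_nr^{n+2}$, and $\iint$ denotes integration with respect to Lebesgue measure. The operators $\nabla$, $\dv$ and $\Delta$ act in $X$, and $L:=\partial_t+\Delta$. ``Locally Lipschitz'' is meant in the Euclidean sense.

Let $E\subset\ree$ be closed, with $0<\diam E\le\infty$, and let $\sigma$ be the restriction to $E$ of $(n+1)$-dimensional Hausdorff measure for the parabolic metric. Let $\A$ be the set of functions
\[
\ell(t,X)=e\cdot X+c,\qquad e\in\rn,\ |e|=1,\ c\in\re.
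\]
The functions $|\ell|$, $\ell\in\A$, are exactly the distances to the hyperplanes parallel to the time axis. For $z\in E$ and $r>0$ set
\[
\beta(z,r)^2:=\inf_{\ell\in\A}\ r^{-n-3}\int_{B(z,r)}\ell^2\,d\sigma .
\]

\begin{definition}[Parabolic uniform rectifiability]\label{pur.def}
The set $E$ is \emph{parabolic uniformly rectifiable} if there is a constant $M$ such that, for all $z\in E$,
\begin{gather}
M^{-1}r^{n+1}\le\sigma(B(z,r))\le Mr^{n+1},\qquad 0<r<\diam E,\label{adr.eq}\\
\int_0^R\int_{B(z,R)}\beta(y,r)^2\,d\sigma(y)\,\frac{dr}r\le MR^{n+1},\qquad R>0.\label{glem.eq}
\end{gather}
\end{definition}

From now on $E$ is such a set, and implicit constants depend only on $n$ and $M$. By a covering argument, $\sigma(B(x,r))\lesssim r^{n+1}$ for all $x\in\ree$ and $r>0$.

\begin{remark}
This is the definition used in \cite{Corona}. In \cite{BHHLN}, condition \eqref{glem.eq} is expressed in its equivalent dyadic form, the $(2,2)$ geometric lemma of \cite{BP}. That form reads $\sum_{Q\subset Q_0}\beta(Q)^2\sigma(Q)\lesssim\sigma(Q_0)$, where $\beta(Q)$ is computed on $2Q$. It implies \eqref{glem.eq} because $\beta(y,r)\lesssim\beta(Q)$ whenever $y\in Q$ and $r\le\diam Q\lesssim r$. If $E$ is bounded, the scales $r\ge\diam E$ are harmless, since there $\beta(y,r)^2\lesssim(\diam E/r)^{n+3}$.
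\end{remark}

We next fix a Whitney partition of unity. Among the balls $B(x,\delta(x)/20)$, $x\in E^c$, choose a maximal disjoint family. Call its centers $x_i$, and put
\[
r_i:=\delta(x_i),\qquad B_i:=B(x_i,r_i/2).
\]
By maximality the balls $B(x_i,r_i/4)$ cover $E^c$. Clearly $r_i/2<\delta<3r_i/2$ on $B_i$. By disjointness and a comparison of volumes,
\begin{equation}\label{count.eq}
\#\{i:\ r/K\le r_i\le Kr,\ x_i\in B(y,Kr)\}\le C(n,K)
\end{equation}
for all $y\in\ree$, $r>0$ and $K\ge1$. In particular, the $B_i$ are locally finite in $E^c$ and have bounded overlap. Rescaling a fixed bump function and dividing by the sum, we obtain $0\le\varphi_i\in C_0^\infty(B_i)$ with
\begin{equation}\label{pou.eq}
\sum_i\varphi_i=1\ \text{ in }E^c,\qquad r_i|\nabla\varphi_i|+r_i^2\big(|\nabla^2\varphi_i|+|\partial_t\varphi_i|\big)\le C(n).
\end{equation}
If $c=c(n)>0$ is small enough, the regularized distance $\rho:=c\sum_ir_i\varphi_i\in C^\infty(E^c)$ satisfies
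\begin{equation}\label{rho.eq}
\rho\approx\delta,\qquad|\nabla\rho|\le\frac12,\qquad\rho\,|L\rho|\le\frac1{8n}.
\end{equation}

\section{Approximation of the distance function}\label{approx.sect}

We first check that two planes which are both close to $E$ are close to each other.

\begin{lemma}\label{planes.lem}
Let $z\in E$ and $0<r<\diam E$. Suppose that $\ell_1,\ell_2\in\A$ satisfy $\nabla\ell_1\cdot\nabla\ell_2\ge0$ and
\[
\int_{B(z,r)}(\ell_1^2+\ell_2^2)\,d\sigma\le\eps^2r^{n+3}.
\]
Then $|\ell_1-\ell_2|+r|\nabla(\ell_1-\ell_2)|\lesssim\eps r$ on $B(z,2r)$.
\end{lemma}

\begin{proof}
By \eqref{adr.eq}, $|\ell_1-\ell_2|\lesssim\eps r$ at some point of $B(z,r)$. So it suffices to show that $a:=|\nabla(\ell_1-\ell_2)|\lesssim\eps$, and we may assume that $a>0$. Note that $a':=|\nabla(\ell_1+\ell_2)|\ge a$.

The functions $f:=(\ell_1-\ell_2)/a$ and $g:=(\ell_1+\ell_2)/a'$ have orthonormal gradients. Hence, for $0<\eta<1$, the set
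\[
S:=\{y\in B(z,r):\ f(y)^2+g(y)^2<\eta^2r^2\}
\]
lies in a box with two spatial sides of length $2\eta r$, with $n-2$ spatial sides of length $2r$, and with a time side of length $2r^2$. It is therefore covered by $C\eta^{-(n-2)}\eta^{-2}$ balls of radius $\eta r$, and $\sigma(S)\lesssim\eta r^{n+1}$. Fix $\eta=\eta(n,M)$ so small that $\sigma(S)\le\frac12\sigma(B(z,r))$. Then
\[
r^{n+3}\lesssim\int_{B(z,r)}(f^2+g^2)\,d\sigma\le\frac2{a^2}\int_{B(z,r)}(\ell_1^2+\ell_2^2)\,d\sigma\le\frac{2\eps^2}{a^2}\,r^{n+3}.\qedhere
\]
\end{proof}

The following proposition is the only place where \eqref{glem.eq} is used.

\begin{proposition}\label{q.prop}
There is a function $q\in C^\infty(E^c)$ such that
\begin{equation}\label{qsize.eq}
|\nabla q|\lesssim\delta,\qquad|\nabla^2q|+|\partial_tq|\lesssim1,
\end{equation}
and such that $b:=|\Delta q-1|+|\partial_tq|$ satisfies
\begin{equation}\label{bcar.eq}
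\iint_{B(z,R)\setminus E}\frac{b^2}\delta\lesssim R^{n+1},\qquad z\in E,\ R>0.
\end{equation}
\end{proposition}

\begin{proof}
Choose $z_i\in E$ with $\dist(x_i,z_i)=r_i$, and choose $\ell_i\in\A$ attaining the infimum in $\beta(z_i,10r_i)$. A minimizer exists: for fixed $e$, the best constant $c$ is the one that gives $\ell$ mean zero on $B(z_i,10r_i)$ with respect to $\sigma$, and $e$ ranges over a compact set. Having mean zero, $\ell_i$ satisfies
\begin{equation}\label{lsize.eq}
|\ell_i|\le20r_i\quad\text{on }B(z_i,10r_i).
\end{equation}
Put $\beta_i:=\beta(z_i,10r_i)$ if $r_i<\diam E$, and $\beta_i:=1$ otherwise. In both cases $\beta(z_i,10r_i)\lesssim\beta_i$. Define
\[
q:=\frac12\sum_i\varphi_i\,\ell_i^2 .
\]
Since $B_i\subset B(z_i,2r_i)$, the bounds \eqref{qsize.eq} follow from \eqref{pou.eq} and \eqref{lsize.eq}.

Suppose that $B_i$ meets $B_j$. Then $r_j/3<r_i<3r_j$ and $\dist(z_i,z_j)<6r_j$, and both $B_i$ and $B(z_i,r_i)$ lie in $B(z_j,10r_j)$. In particular
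\[
\int_{B(z_i,r_i)}(\ell_i^2+\ell_j^2)\,d\sigma\lesssim(\beta_i+\beta_j)^2r_i^{n+3}.
\]
For a suitable choice of sign, it follows that
\[
|\ell_j\mp\ell_i|+r_i|\nabla(\ell_j\mp\ell_i)|\lesssim(\beta_i+\beta_j)\,r_i\quad\text{on }B_i.
\]
Indeed, this is Lemma \ref{planes.lem} if $r_i<\diam E$, and otherwise it follows from \eqref{lsize.eq}, because $\beta_i=1$. Multiplying by $\ell_j\pm\ell_i$ and using \eqref{lsize.eq} again, we get
\begin{equation}\label{diff.eq}
|\nabla^k(\ell_j^2-\ell_i^2)|\lesssim(\beta_i+\beta_j)\,r_i^{2-k}\quad\text{on }B_i,\qquad k=0,1,2.
\end{equation}
On $B_i$ write
\[
q=\frac12\ell_i^2+\frac12\sum_j\varphi_j\,(\ell_j^2-\ell_i^2).
\]
The first term has Laplacian $1$, and no $\ell_j$ depends on $t$. Thus \eqref{pou.eq} and \eqref{diff.eq} give $b\lesssim\sum_j\beta_j1_{B_j}$ in $E^c$. By bounded overlap,
\[
\iint_{B(z,R)\setminus E}\frac{b^2}\delta\lesssim\sum_{i:\ B_i\cap B(z,R)\ne\emptyset}\beta_i^2\,r_i^{n+1}.
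\]

Every index in this sum has $r_i<2R$ and $z_i\in B(z,4R)$. If $r_i<\diam E$, consider
\[
T_i:=\big(E\cap B(z_i,r_i)\big)\times(11r_i,22r_i)\subset B(z,44R)\times(0,44R).
\]
For $(y,r)\in T_i$ we have $B(z_i,10r_i)\subset B(y,r)$, so $\beta_i\lesssim\beta(y,r)$. Hence, by \eqref{adr.eq},
\[
\beta_i^2\,r_i^{n+1}\lesssim\int_{T_i}\beta(y,r)^2\,d\sigma(y)\,\frac{dr}r .
\]
The sets $T_i$ have bounded overlap by \eqref{count.eq}, so these indices contribute at most $CR^{n+1}$, by \eqref{glem.eq}. If $r_i\ge\diam E$, then $\dist(x_i,z)\le2r_i$. By \eqref{count.eq}, boundedly many such indices have $r_i$ in a given interval $[2^k,2^{k+1})$. Their contribution is thus at most $C\sum_{2^k<2R}2^{k(n+1)}\lesssim R^{n+1}$.
\end{proof}

We now construct the weight.

\begin{proposition}\label{weight.prop}
There are a function $w\in C^{1,1}_{\mathrm{loc}}(E^c)$ and a locally Lipschitz vector field $F:E^c\to\rn$ such that $w\approx\delta$, $|\nabla w|\lesssim1$, $|F|\le b$, and
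\begin{equation}\label{sub.eq}
Lw\ge\dv F-\frac{n\,b^2}w\qquad\text{a.e.\ in }E^c.
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
p:=\nabla q,\qquad\lambda:=\max(|p|,\rho),\qquad\nu:=\frac p\lambda,\qquad w:=\frac{|p|^2}{2\lambda}+\frac\lambda2 .
\]
These functions are locally Lipschitz in $E^c$. We have $|\nu|\le1$ and $\lambda/2\le w\le\lambda$, so $w\approx\delta$ by \eqref{rho.eq} and \eqref{qsize.eq}. Let $U$ be the open set $\{|p|<\rho\}$. Then
\begin{equation}\label{dich.eq}
\lambda=\rho\ \text{ on }U,\qquad|\nu|=1\ \text{ on }E^c\setminus U.
\end{equation}
Consequently, for any first order derivative $\partial$ in space or time, almost everywhere
\begin{equation}\label{dw.eq}
\partial w=\nu\cdot\partial p+\tfrac12(1-|\nu|^2)\,\partial\lambda=\nu\cdot\partial p+\tfrac12(1-|\nu|^2)\,\partial\rho .
\end{equation}
The last expression is locally Lipschitz, so $w\in C^{1,1}_{\mathrm{loc}}$. It also shows that $|\nabla w|\lesssim1$.

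Differentiate \eqref{dw.eq} once more in a spatial direction, and substitute $\partial_kp=\lambda\,\partial_k\nu+\nu\,\partial_k\lambda$. This gives
\[
\partial_k^2w=\nu\cdot\partial_k^2p+\tfrac12(1-|\nu|^2)\,\partial_k^2\rho+\lambda|\partial_k\nu|^2+\tfrac12\,\partial_k(|\nu|^2)\,\partial_k(\lambda-\rho).
\]
The last term vanishes almost everywhere by \eqref{dich.eq}, since the gradient of a Lipschitz function is zero almost everywhere on any level set. Put $h:=Lq-1$, so that $|h|\le b$ and $Lp=\nabla h$. Summing in $k$ and adding \eqref{dw.eq} with $\partial=\partial_t$, we obtain
\begin{equation}\label{Lw.eq}
Lw=\nu\cdot\nabla h+\lambda|\nabla\nu|^2+\tfrac12(1-|\nu|^2)\,L\rho,
\end{equation}
where $|\nabla\nu|^2=\sum_k|\partial_k\nu|^2\ge(\dv\nu)^2/n$.

Let $F:=h\nu$ and $m:=\lambda\dv\nu$. Then $|F|\le b$ and $\nu\cdot\nabla h=\dv F-hm/\lambda$. By \eqref{Lw.eq}, \eqref{dich.eq} and \eqref{rho.eq},
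\begin{equation}\label{almost.eq}
\lambda\,(Lw-\dv F)\ge\frac{m^2}n-b|m|-\frac{1_U}{16n}\ge\frac{m^2}{2n}-\frac{n\,b^2}2-\frac{1_U}{16n}.
\end{equation}
On $U$ we have $\Delta q=\dv(\rho\nu)=m+\nu\cdot\nabla\rho$. Since $\Delta q\ge1-b$ and $|\nabla\rho|\le\frac12$, this forces $|m|+b\ge\frac12$, and so $m^2+b^2\ge\frac18$. Therefore
\[
\frac{1_U}{16n}\le\frac{m^2+b^2}{2n},
\]
and the right side of \eqref{almost.eq} is at least $-nb^2$. As $w\le\lambda$, this proves \eqref{sub.eq}.
\end{proof}

\section{Carleson measure estimates: proof of Theorems \ref{main.thm} and \ref{open.thm}}\label{proof.sect}

\begin{proof}[Proof of Theorem \ref{main.thm}]
We may assume that $u$ is real and that $|u|\le1$. Then $v:=1-u^2$ is smooth in $E^c$, and
\[
0\le v\le1,\qquad|\nabla v|\le2|\nabla u|,\qquad(\partial_t-\Delta)v=2|\nabla u|^2 .
\]
Let $0\le\phi\in C_0^\infty(E^c)$. We integrate by parts and use \eqref{sub.eq}, which is allowed because $v\phi\ge0$:
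\begin{align*}
2\iint|\nabla u|^2w\phi&=-\iint v\,L(w\phi)\\
&=-\iint v\phi\,Lw-\iint v\,(2\nabla w\cdot\nabla\phi+wL\phi)\\
&\le\iint F\cdot\nabla(v\phi)+n\iint\frac{b^2}w\,\phi+C\iint\big(|\nabla\phi|+\delta|L\phi|\big).
\end{align*}
Since $|F|\le b\lesssim1$,
\[
F\cdot\nabla(v\phi)\le2b|\nabla u|\phi+C|\nabla\phi|\le|\nabla u|^2w\phi+\frac{b^2}w\,\phi+C|\nabla\phi| .
\]
All the integrals are finite, so the term containing $\nabla u$ can be absorbed on the left. As $w\approx\delta$, we arrive at
\begin{equation}\label{energy.eq}
\iint|\nabla u|^2\delta\,\phi\lesssim\iint\frac{b^2}\delta\,\phi+\iint\big(|\nabla\phi|+\delta|L\phi|\big).
\end{equation}

It remains to choose $\phi$. Fix $z\in E$ and $R>0$. Take $\zeta\in C_0^\infty(B(z,2R))$ with $0\le\zeta\le1$, with $\zeta=1$ on $B(z,R)$, and with $R|\nabla\zeta|+R^2|L\zeta|\lesssim1$. Take a smooth $\theta:\re\to[0,1]$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. For small $\eps>0$ let
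\[
\phi:=\zeta\,\theta(\rho/\eps)\in C_0^\infty(E^c).
\]
By \eqref{bcar.eq}, the first term on the right of \eqref{energy.eq} is at most $CR^{n+1}$.

For the second term, put $N_\tau:=\{x\in B(z,2R):\delta(x)<\tau\}$. Using \eqref{rho.eq}, and the fact that $\delta<2R$ on $B(z,2R)$, we find that
\[
|\nabla\phi|+\delta|L\phi|\lesssim R^{-1}1_{B(z,2R)}+\eps^{-1}1_{N_{C\eps}} .
\]
If $\tau<\min(R,\diam E)$, then $\sigma(B(x,2\tau))\gtrsim\tau^{n+1}$ for every $x\in N_\tau$, by \eqref{adr.eq}. Fubini's theorem then gives
\[
\tau^{n+1}|N_\tau|\lesssim\iint_{N_\tau}\sigma(B(x,2\tau))\,dx\lesssim\tau^{n+2}\sigma(B(z,4R)),
\]
that is, $|N_\tau|\lesssim\tau R^{n+1}$. So the second term is also at most $CR^{n+1}$, uniformly for small $\eps$. As $\eps\to0$ we have $\phi\to1$ on $B(z,R)\setminus E$, and \eqref{cme.eq} follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open.thm}]
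The complement of $E=\partial\Omega$ is the disjoint union of the open sets $\Omega$ and $\ree\setminus\overline\Omega$. Extend $u$ by zero to the second of these, and apply Theorem \ref{main.thm}.
\end{proof}

\section{Further remarks}\label{remarks.sect}

As observed in \cite[Section 5]{BHHLN}, one may add $\delta^3|\partial_tu|^2$ to the integrand in \eqref{cme.eq}. Indeed, $\partial_tu=\dv\nabla u$ and the components of $\nabla u$ are caloric, so Caccioppoli's inequality gives
\[
\iint_{B(x_i,r_i/4)}\delta^3|\partial_tu|^2\lesssim\iint_{B_i}\delta\,|\nabla u|^2 .
\]
One then sums over the balls $B_i$ that meet $B(z,R)$, all of which lie in $B(z,3R)$.

The proof also works with the variable $t$ deleted. In that case $E\subset\rn$ is Ahlfors regular of dimension $n-1$ and $L=\Delta$. The exponents are adjusted accordingly, and the set $S$ in Lemma \ref{planes.lem} is covered by $C\eta^{-(n-2)}$ balls. The analogue of \eqref{glem.eq} characterizes uniform rectifiability \cite{DS}, so this gives a direct proof of the Carleson measure estimate for bounded harmonic functions in \cite{HMM1}.

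Finally, the method of \cite{BHHLN} produces approximating graph domains, which are of independent interest. It also applies to certain operators with variable coefficients, as noted in \cite[Section 5]{BHHLN}. Our argument does not construct such domains, and we have treated only the heat operator.

\begin{thebibliography}{BHHLN3}

\bibitem[BHHW]{BHHW} S. Bortz, P. Hidalgo-Palencia, S. Hofmann and J. Warta, \emph{Parabolic uniform rectifiability is characterized by Carleson measure estimates for bounded caloric functions}, preprint (2026), arXiv:2609.15374.

\bibitem[BHHLN1]{BP} S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna Garc\'ia and K. Nystr\"om, \emph{Coronizations and big pieces in metric spaces}, Ann. Inst. Fourier (Grenoble) \textbf{72} (2022), arXiv:2008.11544.

\bibitem[BHHLN2]{Corona} S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna Garc\'ia and K. Nystr\"om, \emph{Corona decompositions for parabolic uniformly rectifiable sets}, J. Geom. Anal. \textbf{33} (2023), arXiv:2103.12497.

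\bibitem[BHHLN3]{BHHLN} S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna Garc\'ia and K. Nystr\"om, \emph{Carleson measure estimates for caloric functions and parabolic uniformly rectifiable sets}, Anal. PDE \textbf{16} (2023), no.~4, arXiv:2103.12502.

\bibitem[DEM]{DEM} G. David, M. Engelstein and S. Mayboroda, \emph{Square functions, non-tangential limits and harmonic measure in co-dimensions larger than one}, Duke Math. J. \textbf{170} (2021), arXiv:1808.08882.

\bibitem[DS]{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\mathbb R^n$: Au-del\`a des graphes lipschitziens}, Ast\'erisque \textbf{193} (1991).

\bibitem[F]{F} J. Feneuil, \emph{Absolute continuity of the harmonic measure on low dimensional rectifiable sets}, J. Geom. Anal. \textbf{32} (2022), arXiv:2006.03118.

\bibitem[GMT]{GMT} J. Garnett, M. Mourgoglou and X. Tolsa, \emph{Uniform rectifiability from Carleson measure estimates and $\varepsilon$-approximability of bounded harmonic functions}, Duke Math. J. \textbf{167} (2018), 1473--1524.

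\bibitem[HL]{HL} S. Hofmann and J. L. Lewis, \emph{The $L^p$ Neumann problem for the heat equation in non-cylindrical domains}, J. Funct. Anal. \textbf{220} (2005), 1--54.

\bibitem[HLN1]{HLN1} S. Hofmann, J. L. Lewis and K. Nystr\"om, \emph{Existence of big pieces of graphs for parabolic problems}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 355--384.

\bibitem[HLN2]{HLN2} S. Hofmann, J. L. Lewis and K. Nystr\"om, \emph{Caloric measure in parabolic flat domains}, Duke Math. J. \textbf{122} (2004), 281--346.

\bibitem[HMM1]{HMM1} S. Hofmann, J. M. Martell and S. Mayboroda, \emph{Uniform rectifiability, Carleson measure estimates, and approximation of harmonic functions}, Duke Math. J. \textbf{165} (2016), 2331--2389.

\bibitem[HMM2]{HMM2} S. Hofmann, J. M. Martell and S. Mayboroda, \emph{Transference of scale-invariant estimates from Lipschitz to non-tangentially accessible to uniformly rectifiable domains}, arXiv:1904.13116.

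\bibitem[Hu]{Hu} P. J. Huber, \emph{Robust estimation of a location parameter}, Ann. Math. Statist. \textbf{35} (1964), 73--101.

\bibitem[K]{K} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem[KP]{KP} C. E. Kenig and J. Pipher, \emph{The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. \textbf{45} (2001), 199--217.

\bibitem[St]{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
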